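\documentclass[10pt]{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\da}{d^{a}}
\setlist{itemsep=0pt,topsep=3pt}

\title{A short proof of the two-weight characterization\\ for bipartite multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-weighting of a graph is proper if the sums of the weights at the two endpoints of each edge differ.
Extending a theorem of Thomassen, Wu, and Zhang, Madarasi and Szeidemann proved that for distinct real numbers $a,b$ with $ab(a+b)\neq0$, odd multi-cacti are the only connected bipartite multigraphs that cannot be properly weighted with $a$ and $b$.
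We give a short, self-contained proof of this theorem.
After certain paths are suppressed, one maximal choice of a connected vertex set leaves only a complete bipartite graph outside that set.
We weight the edges meeting this part explicitly and the others by parity.
The argument needs no block decomposition and no degree-constrained spanning trees, and it applies to all admissible pairs of weights at once.
\end{abstract}

\section{Introduction}

Let $W$ be a set of real numbers.
A \emph{$W$-edge-weighting} $\omega$ of a graph gives each edge a weight from $W$, and thereby gives each vertex $v$ a \emph{weighted degree} $s(v)$, the total weight of the edges at $v$.
The weighting is \emph{proper} when no two adjacent vertices have the same weighted degree.
Our subject is the existence of such weightings in bipartite multigraphs when $|W|=2$.

Karo\'nski, \L{}uczak, and Thomason~\cite{KLT} conjectured that the weights $1,2,3$ suffice for all connected simple graphs other than $K_2$, and Keusch~\cite{Keusch} confirmed this.
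If only $1$ and $2$ are available, the existence problem is NP-complete, as shown by Dudek and Wajc~\cite{DW}.

The bipartite case is more tractable.
Lu, Yu, and Zhang~\cite{LYZ} showed that the weights $1,2$ suffice for $3$-connected bipartite graphs.
Thomassen, Wu, and Zhang~\cite{TWZ} then determined all connected bipartite graphs for which they do not suffice, and named them odd multi-cacti.
Lyngsie~\cite{Lyngsie} found the same obstructions for $\{0,1\}$ among bridgeless bipartite graphs.
Bensmail, Mc~Inerney, and Lyngsie~\cite{BML} did so for $\{a,a+2\}$, with $a$ odd, among $2$-connected bipartite graphs.
These two papers also show that $\{0,1\}$ and $\{-1,1\}$ have further obstructions, even among trees.
Recently, Madarasi and Szeidemann~\cite{MS} settled every pair of weights not proportional to one of these two.

\subsection{Notation and terminology}

Graphs are finite and may have parallel edges, but no loops.
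The degree $d(v)$ counts the edges at $v$, and $\da(v)$ counts those of weight $a$.
We write $N_G(v)$ for the neighborhood of $v$ and $G[X]$ for the subgraph induced by $X$.
For adjacent $u,v$, the edges joining them form the \emph{bundle} $uv$, which is \emph{simple} if it has one edge and \emph{multiple} otherwise.
An edge or bundle $uv$ is \emph{proper} if $s(u)\neq s(v)$, and \emph{conflicting} if $s(u)=s(v)$.

\subsection{Our results}

Let $K_2^m$ consist of two vertices joined by $m\geq1$ edges.
The \emph{odd multi-cacti}~\cite{TWZ} are the graphs $K_2^m$ and the graphs built as follows from cycles of lengths in $\{6,10,14,\dots\}$ whose edges are alternately red and green.
One cycle is taken first.
Each further cycle is glued to the graph built so far along one edge, green in both, and is otherwise disjoint from it.
At the end, the green edges are given arbitrary positive multiplicities.

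We give a new proof of the main theorem of~\cite{MS}.

\begin{theorem}[Madarasi and Szeidemann]\label{thm:main}
If $a,b$ are distinct real numbers with $ab(a+b)\neq0$, then the connected bipartite multigraphs with no proper $\{a,b\}$-edge-weighting are exactly the odd multi-cacti.
\end{theorem}

Several ingredients come from earlier work.
Making all edges away from one vertex proper by parity, and giving that vertex an extreme weighted degree, is the method of~\cite{TWZ,Lyngsie}; it was adapted to real weights in~\cite{MS}.
These papers also replace certain paths by single edges.
Our Lemmas~\ref{lem:thread}, \ref{lem:replace}, and~\ref{lem:completion} are variants of elementary tools in~\cite[Sections~2 and~3]{MS}, and we prove them in full.

What changes is the way the exceptional vertex is found and used.
The proof in~\cite{MS} first excludes suspended paths and cycles of several lengths, theta graphs, and some pendant configurations.
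It then passes to an endblock and to one side of a two-vertex cut, and verifies the inequalities of Frank's degree-constrained spanning tree theorem there.
We replace these steps by one extremal choice in the whole compressed graph (Lemma~\ref{lem:partition}).
It makes every neighbor that could conflict with the exceptional vertex adjacent to a single connected set, which absorbs all parity corrections.
Such a neighbor can then be weighted almost freely, and an arithmetic observation (Lemma~\ref{lem:arith}) tells us how to weight it.

The extremal choice has precedents.
A largest component is chosen at a late stage of~\cite[Section~5.4]{MS} and in~\cite[Section~2]{Lyngsie}, in both cases to handle vertices of degree at most four.
Our sets $A(w)$ are modeled on those of~\cite{MS}.
For full neighborhoods, Lemma~\ref{lem:partition} is a familiar argument, close to the existence of moplexes proved by Berry and Bordat~\cite{BB}.

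Section~\ref{sec:prelim} contains two preliminary lemmas, Section~\ref{sec:omc} treats odd multi-cacti, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:universal} recovers the three-weight consequence found in~\cite{MS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary observations}

The hypotheses of Theorem~\ref{thm:main} allow us to name the weights so that $0<|a|<|b|$.
Dividing both by $b$ does not affect properness, so until the end of Section~\ref{sec:proof} we assume
\[
  b=1,\qquad 0<|a|<1,\qquad \delta:=1-a.
\]
Then $\delta$ is positive and not an integer, and $s(v)=d(v)-\delta\,\da(v)\leq d(v)$.

\begin{lemma}\label{lem:arith}
Consider two sums of weights with $n$ and $n'$ terms, of which $z$ and $z'$, respectively, equal $a$.
If $n>n'$ and $z\leq z'+1$, then the sums differ.
In particular, a sum of two or more weights, at most one of which is $a$, does not belong to $\{a,b\}$.
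\end{lemma}

\begin{proof}
Equality would mean $(z-z')\delta=n-n'>0$.
This forces $z-z'=1$, and then $\delta$ is an integer.
\end{proof}

\subsection{Links and threads}

A \emph{link} is a bundle $xy$ such that each of $x$ and $y$ is incident with exactly one edge outside the bundle.
A \emph{thread} with \emph{ends} $u,v$ consists of distinct vertices $u,x_1,y_1,\dots,x_k,y_k,v$, where $k\geq1$, together with links $x_1y_1,\dots,x_ky_k$ and edges
\[
  e_0=ux_1,\quad e_1=y_1x_2,\quad\dots,\quad e_k=y_kv,
\]
called its \emph{connectors}.
The thread is \emph{even} or \emph{odd} according to the parity of $k$.
We always weight the connectors alternately with $a$ and $b$.
This makes the links proper, and it gives $\omega(e_0)=\omega(e_k)$ exactly when the thread is even.

Once the connectors and all edges at $u$ and $v$ are weighted, put
\[
  g_0=s(u)-\omega(e_0),\qquad g_{k+1}=s(v)-\omega(e_k).
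\]
Call the thread \emph{blocked} if no weighting of its links makes all its connectors proper.

\begin{lemma}\label{lem:thread}
A blocked thread has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All its links are simple, and $g_0,g_{k+1}\in\{a,b\}$.
\item $s(u)-s(v)\in2\delta\Z$, and if the thread is even, then $s(u)=s(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq k$, let $g_i$ be the total weight to be placed on $x_iy_i$.
There are at least two choices for $g_i$, and at least three if the link is multiple.
For $0\leq i\leq k$, the connector $e_i$ is proper exactly when $g_i\neq g_{i+1}$.
Choose the totals greedily from both ends toward a selected link, which is weighted last.
This succeeds if that link is multiple.
It also succeeds if the link is simple and is the first one with $g_0\notin\{a,b\}$, or the last one with $g_{k+1}\notin\{a,b\}$.
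This proves~(i).

Now let $g_0,g_1,\dots,g_k$ alternate between $a$ and $b$.
Since the thread is blocked, $g_k=g_{k+1}$.
Hence the differences $g_0-g_{k+1}$ and $\omega(e_0)-\omega(e_k)$ are both zero if $k$ is even, and both lie in $\{-\delta,\delta\}$ if $k$ is odd.
Their sum is $s(u)-s(v)$, which proves~(ii).
\end{proof}

\section{Odd multi-cacti}\label{sec:omc}

In an odd multi-cactus other than $K_2^m$, the red edges are simple bundles and every vertex lies in exactly one green bundle.
We regard the bundle of $K_2^m$ as green.

\begin{lemma}\label{lem:obstruction}
Every $\{a,b\}$-edge-weighting of an odd multi-cactus has a conflicting green bundle.
\end{lemma}

\begin{proof}
We use induction on the number of vertices; the claim is clear for $K_2^m$.
Otherwise, let $uv$ be the green bundle along which the last cycle was glued, or any green bundle if there is only one cycle.
The rest of that cycle is an even thread with ends $u,v$ and green links.
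If all these links are proper, then the connectors alternate, so the thread contributes equally to $s(u)$ and $s(v)$.
Deleting its inner vertices therefore leaves a smaller odd multi-cactus and preserves the difference of weighted degrees across each remaining green bundle.
By induction, one of these differences is zero.
\end{proof}

\begin{lemma}\label{lem:replace}
Suppose that $G$ contains an even thread whose ends $u,v$ are adjacent, and let $G_0$ arise by replacing the thread with a new edge $e=uv$.
If $G_0$ is an odd multi-cactus, then so is $G$.
If $G_0$ has a proper $\{a,b\}$-edge-weighting, then so does $G$.
\end{lemma}

\begin{proof}
If $G_0$ is an odd multi-cactus, then its bundle $uv$ is multiple and hence green.
The thread and an edge $uv$ form, up to multiplicities of the links, a cycle of length $2k+2\in\{6,10,\dots\}$.
We obtain $G$ by gluing this cycle along $uv$, or by taking it as the first cycle if $G_0=K_2^m$, and adjusting green multiplicities.

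Given a proper weighting of $G_0$, weight the connectors alternately so that $e_0$ and $e_k$ receive the weight of $e$.
All vertices of $G_0$ keep their weighted degrees.
In particular, $s(u)\neq s(v)$, so the thread is not blocked by Lemma~\ref{lem:thread}(ii).
\end{proof}

\section{Proof of the two-weight characterization}\label{sec:proof}

Lemma~\ref{lem:obstruction} gives one direction of Theorem~\ref{thm:main}.
Suppose that the other fails, and let $G$ be a connected bipartite multigraph of least order that is not an odd multi-cactus and has no proper $\{a,b\}$-edge-weighting.
Clearly $G$ has at least three vertices.

\subsection{Compressing the minimal counterexample}

By Lemma~\ref{lem:replace} and minimality, every thread of $G$ with adjacent ends is odd.

Let $L$ be a largest set of pairwise vertex-disjoint links of $G$.
These links do not cover $V(G)$.
If they did, then $G$ would consist of a link $uv$ and a thread with ends $u,v$, necessarily odd.
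Any weighting of the bundle $uv$, with alternating weights on the connectors, would give $|s(u)-s(v)|=\delta$.
By Lemma~\ref{lem:thread}(ii), it would extend to a proper weighting of $G$.

Starting from a link of $L$, follow the edges leaving it in both directions through further links of $L$.
We cannot return to a link already visited, as $G$ is connected and not covered by $L$.
So we reach two uncovered vertices, which are distinct because they are joined by a walk of odd length.
In this way, $L$ is partitioned into the link sets of threads with uncovered ends.

Replace each of these threads by one edge, and call the resulting graph $R$.
It is connected and bipartite, and its vertices have the same degrees as in $G$.
From now on, \emph{thread} means one of these threads, viewed as an edge of $R$; the other edges of $R$ are \emph{ordinary}.

\begin{proposition}\label{prop:R}
The following statements hold.
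\begin{enumerate}[label=\textup{(P\arabic*)}]
\item No link of $G$ has both endpoints in $R$.
\item A thread parallel to an ordinary edge is odd.
\item A thread whose ends both have degree two contains a multiple link.
\end{enumerate}
\end{proposition}

\begin{proof}
A link violating (P1) could be added to $L$, and (P2) was noted above.
If a thread violated (P3), its $k+1$ connectors would be disjoint links, and exchanging its $k$ links for them would enlarge $L$.
\end{proof}

\subsection{Completion by parity}

A \emph{weighting of $R$} assigns weights to the ordinary edges and alternating weights to the connectors of each thread.
The weight of a thread \emph{at} an end $v$ is that of its connector incident with $v$.
Thus we may prescribe the weight of any edge of $R$ at either one of its ends.
The weight at the other end is the opposite one for an odd thread, and the same for all other edges.
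A weighting of $R$ determines $s(v)$ and $\da(v)$ for each $v\in V(R)$.

An edge of $R$ is \emph{good} if it is a proper ordinary edge or a thread that is not blocked.
The links of different threads can be weighted independently.
Since $G$ has no proper weighting,
\begin{equation}\label{eq:bad}
  \text{no weighting of $R$ makes all edges of $R$ good.}
\end{equation}

Define the \emph{type} of $v\in V(R)$ as $\lfloor s(v)/\delta\rfloor$ modulo~$2$ in one bipartition class, and as $\lfloor s(v)/\delta\rfloor+1$ modulo~$2$ in the other.
To \emph{switch} an edge of $R$ is to exchange $a$ and $b$ on it, or on all its connectors if it is a thread.
This changes the weighted degree of each end by $\pm\delta$, and therefore changes the types of both ends.

\begin{lemma}\label{lem:good}
Each of the following edges of $R$ is good:
\begin{enumerate}[label=\textup{(\roman*)}]
\item an edge whose ends have the same type;
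\item a thread whose ends both have degree at most two;
\item a thread having an end of degree at least three at which at most one other edge has weight $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the ends $u,v$ satisfy $s(u)-s(v)\notin2\delta\Z$, which suffices by Lemma~\ref{lem:thread}(ii).
For the other two statements we use Lemma~\ref{lem:thread}(i).
In (ii), either an end has degree one, so that $g_0$ or $g_{k+1}$ equals $0\notin\{a,b\}$, or (P3) applies.
In (iii), one of $g_0,g_{k+1}$ lies outside $\{a,b\}$ by Lemma~\ref{lem:arith}.
\end{proof}

\begin{lemma}\label{lem:completion}
Fix a weighting of $R$ and a set $C\subseteq V(R)$ with $R[C]$ connected.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If some type occurs an even number of times in $C$, then switching edges of $R[C]$ can give all of $C$ the other type.
\item If $w\notin C$ is the only vertex of its type outside $C$, then switching edges of $R[C]$ can make all edges not incident with $w$ good.
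\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pair up the vertices of that type and, for each pair in turn, switch a path joining them in $R[C]$.
Applying (i) to $V(R)$, we see from Lemma~\ref{lem:good}(i) and~\eqref{eq:bad} that each type occurs an odd number of times in $R$.
So in (ii), the type of $w$ occurs an even number of times in $C$.
By (i), we can give all vertices other than $w$ the same type, and Lemma~\ref{lem:good}(i) applies.
\end{proof}

\subsection{Selecting a connected set}

For $w\in V(R)$, let $A(w)$ consist of those $v\in N_R(w)$ for which either $d(v)>d(w)$, or $d(v)=d(w)$ and no thread joins $v$ to $w$.

\begin{lemma}\label{lem:partition}
The set $V(R)$ can be partitioned into $C,S,M$, with $C$ and $M$ non-empty, so that $R[C]$ is connected, every vertex of $S$ has a neighbor in $C$, and $A(w)=S$ for every $w\in M$.
Moreover, we can ensure that either
\begin{enumerate}[label=\textup{(\roman*)}]
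\item $M$ consists of one vertex, which has a neighbor in $C$, or
\item $N_R(w)=S$ for every $w\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are distinct vertices $r,w$ of $R$ with $r\notin A(w)$.
If $R$ has at least three vertices, take two from one bipartition class.
Otherwise $R\neq G$, so $V(R)$ consists of the two ends of a thread, and these have equal degrees.
Hence we may choose a non-empty set $C$, maximal subject to $R[C]$ being connected and
\[
  U=\{w\in V(R)\setminus C: A(w)\cap C=\emptyset\}
\]
being non-empty.
Let $B$ be the set of vertices outside $C$ with a neighbor in $C$, so that $V(R)=C\cup B\cup U$.
If $x\in B$ and $w\in U\setminus\{x\}$, then $x\in A(w)$, since otherwise $x$ could be added to $C$.

If $U\subseteq B$, pick $w\in U$ and put $M=\{w\}$ and $S=B\setminus\{w\}$.
Then $A(w)=S$ and (i) holds.
Otherwise, put $M=U\setminus B$ and $S=B$.
Then $S\subseteq A(w)$ for all $w\in M$.
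As $R$ is connected, $S$ is non-empty, so $M$ lies in one bipartition class.
Since $M$ has no neighbors in $C$, we get $N_R(w)=A(w)=S$ for all $w\in M$.
\end{proof}

\subsection{Constructing the weighting}

Fix a partition as in Lemma~\ref{lem:partition}.
The set $S$ lies in one bipartition class and $M$ in the other.
We construct a weighting of $R$ that contradicts~\eqref{eq:bad}, distinguishing three cases.
The edges of $R[C]$ always start with arbitrary weights.

\paragraph{Case 1: alternative (i) holds, with $M=\{w\}$.}
Give all edges at $w$ weight $b$ at $w$, so that $s(w)=d(w)$.
For each $v\in S$, give the edges from $v$ to $C$ weight $b$ at $v$, and switch one of them if $v$ has the type of $w$.
If an ordinary edge $vw$ is now conflicting and two edges from $v$ to $C$ have equal weights at $v$, switch both.
This changes $s(v)$ by $\pm2\delta$, so it removes the conflict and keeps the type of $v$.

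Suppose first that no ordinary edge between $w$ and $S$ remains conflicting.
Apply Lemma~\ref{lem:completion}(ii); only the edges at $w$ are left to check.
If $wu$ is ordinary and $u\in C$, then $u\notin A(w)$.
So either $d(u)<d(w)$, or $d(u)=d(w)$ and a thread joins $u$ to $w$.
Such a thread has weight $a$ at $u$ by (P2).
In both situations, $s(u)<d(w)=s(w)$.

By Lemma~\ref{lem:good}(ii) and~(iii), a thread $wv$ is good unless $d(w)\leq2<d(v)$.
In that event $v\in S$, and the only edges at $w$ are this thread and an edge to $C$.
No ordinary edge joins $v$ to $w$, so at most one edge from $v$ to $C$ was switched.
Thus Lemma~\ref{lem:good}(iii) applies at $v$, and all edges are good.

Suppose next that an ordinary edge $vw$ with $v\in S$ remains conflicting.
The edges from $v$ to $C$ then have distinct weights at $v$, so their total $\sigma$ is $a$, $1$, or $1+a$.
Let $\ell\geq1$ be the number of edges at $w$ not going to $v$, and let $j$ be the number of threads between $w$ and $v$.
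These threads have weight $a$ at $v$ by (P2), so $s(v)=s(w)$ reads
\[
  \sigma=\ell+j\delta.
\]
As $\sigma<2$, we have $\ell=1$.
Hence $w$ has exactly one edge $wu$ to $C$, and $S=\{v\}$.
If $j=0$, then $\sigma=1$, so $v$ also has exactly one edge to $C$, and $vw$ is a link, contrary to (P1).
Therefore $j\geq1$ and $\sigma>1$, which gives $a>0$ and $\delta<1$.

Switch one thread between $w$ and $v$.
The two vertices still have different types, and now $s(v)-s(w)=2\delta$.
Apply Lemma~\ref{lem:completion}(ii).
Since $d(w)\geq3$ and $\da(w)=1$, all threads at $w$ are good by Lemma~\ref{lem:good}(iii).
If $wu$ is ordinary, then no thread joins $w$ to $u$, so $u\notin A(w)$ yields
\[
  s(u)\leq d(u)\leq d(w)-1<d(w)-\delta=s(w).
\]
Again, all edges are good.

\medskip
From here on, alternative (ii) holds; in particular, $S\neq\emptyset$.
Let $D$ be the least degree in $S$, and let $S_0$ and $M_0$ be the sets of vertices of degree $D$ in $S$ and in $M$.
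Since $A(w)=S$ for all $w\in M$, the degrees in $M$ are at most $D$, and no thread joins $M_0$ to $S_0$.

\paragraph{Case 2: $M_0\neq\emptyset$, and either $|M|=1$ or $S\neq S_0$.}
Fix $w\in M_0$.
Each $v\in S_0$ has at least two edges not going to $w$.
Otherwise its edge to $C$ would be the only one, and $vw$ would be a link of multiplicity $D-1$, contrary to (P1).
In particular, $D\geq3$.

We mark one edge for each vertex outside $C\cup\{w\}$.
For a vertex of $S$, mark an edge to $C$.
If $|M|\geq2$, fix $w'\in M\setminus\{w\}$ and mark an edge from $w'$ to $S\setminus S_0$; for each remaining vertex of $M\setminus\{w\}$, mark an edge to $S_0$.
Every vertex of $S\setminus S_0$ meets at most two marked edges.
Every vertex of $S_0$ meets an unmarked edge not going to $w$, namely an edge to $w'$ or, if $|M|=1$, a second edge to $C$.

Give all edges at $w$ weight $a$ at $w$, and give all other edges meeting $S$ weight $b$ at their ends in $S$.
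Go through $M\setminus\{w\}$ and then through $S$, switching the edge marked for the current vertex whenever that vertex has the type of $w$.
Now Lemma~\ref{lem:completion}(ii) applies, and it remains to check the edges $wv$ with $v\in S$.

If $v\in S_0$, then $wv$ is ordinary, and it is proper because $d(v)=d(w)$ and $\da(v)<D=\da(w)$.
Let $v\in S\setminus S_0$.
As $w$ has a neighbor in $S_0$, at most $D-1$ edges join $w$ to $v$, so
\[
  \da(v)\leq(D-1)+2=\da(w)+1.
\]
Since $d(v)>d(w)$, Lemma~\ref{lem:arith} gives $s(v)\neq s(w)$.
Finally, if a thread $wv$ were blocked, then Lemma~\ref{lem:thread}(i) would give $(D-1)a\in\{a,1\}$.
As $D\geq3$, this means $(D-1)a=1$, so $a>0$.
But then the other edges at $v$ have total weight at least $Da>1$ at $v$, contrary to the same lemma.
All edges are good.

\paragraph{Case 3: either $M_0=\emptyset$, or $|M|\geq2$ and $S=S_0$.}
In this case no thread meets $M_0$.
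We choose a set $F$ of one or three edges.
If $M\neq M_0$, let $F$ consist of one edge between $M\setminus M_0$ and $S_0$.
If $M=M_0$, then $S=S_0$ and $|M|\geq2$.
All edges at $M$ go to $S$, and $S$ also has edges to $C$, so $D|S|>D|M|$ and $|S|\geq3$.
Let $F$ then consist of three edges from one vertex of $M$ to distinct vertices of $S_0$.

Give every edge meeting $S$ weight $b$ at its end in $S$.
The vertices of $S_0$ now share a type, say $0$.
At each vertex of $S$ of type $0$, switch one edge to $C$.
If this leaves an odd number of vertices of type $0$ in $C$, then at each end of an edge of $F$ in $S_0$, undo the switch and switch that edge of $F$ instead.
As $|F|$ is odd, the number becomes even.
All of $S$ has type $1$, and by Lemma~\ref{lem:completion}(i) we can give all of $C$ type $1$ too.

By Lemma~\ref{lem:good}(i), only the edges $vw$ with $v\in S$ and $w\in M$ need checking.
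Here $d(v)\geq d(w)$ and $\da(v)\leq1$, so every thread $vw$ is good by Lemma~\ref{lem:good}(ii) or~(iii).
If $d(v)>d(w)$, then $s(v)\neq s(w)$ by Lemma~\ref{lem:arith}.
If $d(v)=d(w)$, then $v\in S_0$ and $w\in M_0$, so $\da(v)=1$ and $\da(w)\in\{0,3\}$, and again $s(v)\neq s(w)$.
All edges are good.

\medskip
The three cases are exhaustive, and each contradicts~\eqref{eq:bad}.
This proves Theorem~\ref{thm:main}.\qed

\section{Universal 3-edge-weightability}\label{sec:universal}

For completeness, we derive the second theorem of~\cite{MS}.
The deduction follows~\cite[Section~6]{MS}, with minor changes.

\begin{corollary}[Madarasi and Szeidemann]
If $W\subseteq\R$ has three elements, then every connected bipartite multigraph $G$ of order at least three has a proper $W$-edge-weighting.
\end{corollary}

\begin{proof}
First let $G$ be an odd multi-cactus.
Weight the red edges of the first cycle so that cyclically consecutive ones differ.
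On each later cycle, alternate two weights on the red edges from one endpoint of the gluing bundle to the other; both endpoints gain the same amount.
All green bundles are now proper, whatever weights they receive.
Weight them in the order of their appearance in the construction.
Each is joined to earlier ones by at most two red edges, each such edge excludes one total, and at least three totals are available.

If $G$ is not an odd multi-cactus, then Theorem~\ref{thm:main} applies to two elements of $W$ unless $W$ is a multiple of $\{-1,0,1\}$.
So let $W=\{-1,0,1\}$.
Take a spanning tree $T$ and a bipartition class $X$ with $|X|\geq2$.
Every vertex set of even size is the set of odd-degree vertices of a unique subset of $E(T)$.
If $|X|$ is even, put weight $1$ on the subset corresponding to $X$ and weight $0$ elsewhere.

If $|X|$ is odd, let $F_w$ correspond to $X\mathbin{\triangle}\{w\}$, and choose a non-leaf $w$ of $T$ with $|F_w|$ largest.
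If $wu\in E(T)\setminus F_w$, then $F_u=F_w\cup\{wu\}$, so $u$ is a leaf; having $F_w$-degree zero, it lies outside $X$.
It follows that $F_w$ has at least two edges at $w$.
Indeed, if $w\notin X$, then all tree edges at $w$ belong to $F_w$.
If $w\in X$, then $w$ has a non-leaf neighbor in $T$ because $|X|\geq2$, so its $F_w$-degree is positive and even.
Put weight $-1$ on the edges of $F_w$ at $w$, weight $1$ on the rest of $F_w$, and weight $0$ elsewhere.
The edges not incident with $w$ are proper by parity, and $s(w)\leq-2<s(u)$ for all $u\neq w$.
\end{proof}

\end{document}
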